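\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NPoly}{\mathbb{N}\mathsf{Poly}}
\newcommand{\ZPoly}{\mathbb{Z}\mathsf{Poly}}
\newcommand{\NSF}{\mathbb{N}\mathsf{SF}}
\newcommand{\ZSF}{\mathbb{Z}\mathsf{SF}}
\DeclareMathOperator{\supp}{supp}

\title{Commutative $\N$-rational Series via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopez proved that one can decide whether a commutative $\Z$-rational series of
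polynomial growth is $\N$-rational, and that in this case it is star-free over
$\N$ as soon as it is star-free over $\Z$. We give a short, self-contained proof
of both theorems, including their characterizations and effective conversions.
It rests on one dichotomy. Either some finite difference of the series is a
negative constant on an orthant, which Dickson's lemma forbids for $\N$-weighted
automata, or the differences are non-negative beyond a computable threshold, and
then Newton's formula computes the series without subtraction. The description
of $\N$-rational polynomials, from which the original proof starts, becomes a
special case.
\end{abstract}

\section{Introduction}

An automaton with weights in $\Z$ computes a function from words to integers,
called a \emph{$\Z$-rational series}. If the weights can be chosen in $\N$, the
series is \emph{$\N$-rational}, and it counts the runs of a non-deterministic
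automaton. Having non-negative values is not enough for this, as
$w\mapsto(|w|_a-|w|_b)^2$ shows.

The series of polynomial growth in these two classes are known as $\Z$- and
$\N$-\emph{polyregular functions}, written $\ZPoly$ and $\NPoly$
\cite{CDTL,Dou}. They have \emph{star-free} subclasses $\ZSF$ and $\NSF$,
defined by aperiodic monoids. The following problems come from
\cite[Open question 5.55 and Conjecture 7.61]{Dou}.

\begin{problem}\label{pb:n}
Decide whether a given function of $\ZPoly$ belongs to $\NPoly$.
\end{problem}

\begin{problem}\label{pb:sf}
Show that $\NPoly\cap\ZSF=\NSF$, and decide whether a given function of $\NPoly$
belongs to $\NSF$.
\end{problem}

Lopez \cite{Lop} solved both for \emph{commutative} functions, whose value
depends only on the number of occurrences of each letter. That proof first
determines the $\N$-rational polynomials with integer coefficients, correcting a
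statement of Karhum\"aki \cite{Kar}. It then passes to rational coefficients, to
general commutative functions, and to star-free ones. It takes about a dozen
lemmas, including an exact pumping analysis by sums of binomial coefficients and
several inductions on the number of variables. It also imports three results on
polyregular functions: their closure properties, the characterization of their
degree by growth, and a pumping property of $\ZSF$.

\subsection{Contributions}

We reprove the two main theorems of Lopez \cite[Theorems 39 and 42]{Lop}, which
are Theorems~\ref{thm:n} and~\ref{thm:sf} below, together with the
characterization of $\N$-rational polynomials \cite[Theorems 19 and 36]{Lop},
which is Theorem~\ref{thm:poly}. The statements are unchanged, except that one
definition needs an off-by-one repair for the first theorem to hold
(Remark~\ref{rem:shift}).

We work with the signs of the finite differences of the function, in place of
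the coefficients of polynomials. There are four lemmas, none of which uses
another.
\begin{itemize}
\item No difference of an $\N$-rational series is a negative constant on an
orthant, because some power of a matrix over $\N$ dominates an earlier power
(Lemma~\ref{lem:dickson}).
\item In the absence of such an orthant, the differences are non-negative beyond
a computable threshold, because non-negativity at order $j+1$ is monotonicity at
order $j$ (Lemma~\ref{lem:dichotomy}).
\item Newton's formula is a polyregular presentation whose weights are these
differences (Lemma~\ref{lem:newton}).
\item The differences of order $d+1$ of a polyregular function of degree $d$
eventually vanish, because $d$ cuts cannot split $d+1$ blocks
(Lemma~\ref{lem:cells}).
\end{itemize}
The star-free theorem is the same argument with differences of step $1$. There
is no induction on the number of variables and no estimate of coefficients. The
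only results we quote are Dickson's lemma and the easy inclusion of $\NPoly$ in
the $\N$-rational series.

\subsection{Related problems}

\paragraph{Positive maximal monomials.}
The criterion of Theorem~\ref{thm:poly} has appeared in two other settings.
Katth\"an, Moyano-Fern\'andez and Uliczka \cite[Section 3]{KMU} use it to
characterize multigraded Hilbert series. They remove maximal monomials one at a
time, and then induct on the number of variables. D\"orfler and Ikenmeyer
\cite{DI} obtain it for the polynomials that preserve $\N$-rational series under
pointwise composition. They also describe all the functions with this property,
through a sequence of closure constructions on automata. The main statements of
these two papers concern neither decidability nor star-freeness. In our proof,
monomials appear only when the result is translated into their language.

\paragraph{Origin of the ingredients.}
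The decomposition in Lemma~\ref{lem:cells} is essentially \cite[Lemma 38]{Lop},
with a different proof. The fact behind it, that differences of residuals lower
the degree, is from \cite{CDTL}. Translating a polynomial until its coefficients
become non-negative is the idea of \cite[Lemma 29]{Lop}. Dickson's lemma is
applied to the residuals of $\N$-polyregular functions in \cite[Section 5]{Lop}
and \cite{Lop2}, in order to build canonical transducers, a separate development
that we do not revisit. Non-negativity in the binomial basis is also the known
criterion for relativizing polynomial closure properties of $\#\mathsf P$
\cite{HVW,IP}. What we add is the monotonicity argument of
Lemma~\ref{lem:dichotomy}, and the short direct proofs that finite differences
allow for the other three steps.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:diff} proves the
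criterion in terms of differences. We apply it to polynomials in
Section~\ref{sec:poly}, and to the commutative case of Problems~\ref{pb:n}
and~\ref{pb:sf} in Section~\ref{sec:beyond}.

\section{Preliminaries}\label{sec:prelim}

Fix $\Sigma=\{a_1,\dots,a_k\}$. The Parikh vector of a word $w$ is
$\overline w=(|w|_{a_1},\dots,|w|_{a_k})$. A function $f\colon\Sigma^*\to\Z$ is
\emph{commutative} if $f(w)$ depends only on $\overline w$. We identify
commutative functions with functions $\N^k\to\Z$. In particular, a polynomial
$P$ is identified with $w\mapsto P(\overline w)$, which in the terminology of
\cite{Lop} \emph{represents} $P$.

Vectors and matrices are compared entrywise, and $e_i$ is the $i$-th unit
vector. For $\alpha\in\N^k$ we write $|\alpha|=\sum_i\alpha_i$ and
$\supp\alpha=\{i:\alpha_i>0\}$. The set of vectors of $\N^k$ with support
contained in $I$ is written $\N^I$. \emph{Dickson's lemma} \cite{Dic} states
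that every infinite sequence $(z_n)$ in $\N^\ell$ has indices $n<n'$ with
$z_n\le z_{n'}$.

\subsection{Polynomials}

Polynomials have rational coefficients, and degree means total degree. For
$p\ge1$, let
\[
 \Delta_{p,i}f(x)=f(x+pe_i)-f(x),\qquad
 \Delta_p^\alpha=\Delta_{p,1}^{\alpha_1}\cdots\Delta_{p,k}^{\alpha_k}.
\]
Expanding $\prod_i(1+\Delta_{p,i})^{y_i}$ gives \emph{Newton's formula}, valid
for every function $f$ and all $x,y\in\N^k$:
\begin{equation}\label{eq:newton}
 f(x+py)=\sum_{\alpha\in\N^k}\Delta_p^\alpha f(x)\prod_{i=1}^k\binom{y_i}{\alpha_i}.
\end{equation}

For $t\ge0$, write $m\equiv_{t,p}n$ if $m=n$, or if $m,n\ge t$ and $p$ divides
$m-n$. Applied coordinatewise, this is a congruence of finite index on
$(\N^k,+)$. We call its classes \emph{$(t,p)$-cells}. Each cell has the form
$r+p\N^I$, where $r$ is its least point, called its \emph{corner}, and
$I=\{i:r_i\ge t\}$.

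A pair $(\alpha,x)\in\N^k\times\N^k$ is \emph{$t$-admissible} if $x_i\ge t$ for
all $i\in\supp\alpha$. The other coordinates of $x$ are unconstrained. For such
a pair, $\Delta_p^\alpha f(x)$ involves only values of $f$ on the cell of $x$.

\begin{definition}
A function $f\colon\N^k\to\Z$ is \emph{$(t,p)$-polynomial of degree at most $d$}
if on each $(t,p)$-cell it agrees with a polynomial of degree at most $d$.
\end{definition}

This property persists when $t$ increases. It is equivalent to
\begin{equation}\label{eq:vanish}
 \Delta_p^\alpha f(x)=0\quad\text{for all $t$-admissible $(\alpha,x)$ with $|\alpha|>d$.}
\end{equation}
Indeed, differences lower the degree. Conversely, under \eqref{eq:vanish},
formula \eqref{eq:newton} at the corner of a cell gives the required polynomial,
which is computable if $f$ is. It suffices to check \eqref{eq:vanish} for
$|\alpha|=d+1$, since the other cases follow by taking further differences.

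\subsection{Polyregular Functions}

\begin{definition}[\cite{CDTL}, in the form used in \cite{Lop}]
A \emph{presentation of degree $d$} of $f\colon\Sigma^*\to\Z$ consists of a
finite monoid $M$, a morphism $\mu\colon\Sigma^*\to M$ and a map
$\pi\colon M^{d+1}\to\Z$ such that
\begin{equation}\label{eq:pres}
 f(w)=\sum_{w=u_0\cdots u_d}\pi(\mu(u_0),\dots,\mu(u_d))\qquad(w\in\Sigma^*).
\end{equation}
The functions with such a presentation form $\ZPoly_d$. Requiring $\pi\ge0$
defines $\NPoly_d$. Requiring also that $M$ be \emph{aperiodic}, meaning that
$m^{n+1}=m^n$ for some $n$ and all $m\in M$, turns these two classes into
$\ZSF_d$ and $\NSF_d$. Omitting the index denotes the union over $d$.
\end{definition}

Algorithms receive polyregular functions as presentations. A function is
\emph{$\N$-rational} if $f(w)=\lambda A(w)\gamma$, where $A$ is a morphism from
$\Sigma^*$ to square matrices over $\N$, and $\lambda,\gamma$ are a row and a
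column vector over $\N$. Every function of $\NPoly$ is $\N$-rational: by
\eqref{eq:pres} it is a sum of Cauchy products of indicator functions of regular
languages, and both operations preserve $\N$-rationality \cite[Chapter 1]{BR}.

\section{Finite Differences}\label{sec:diff}

We introduce two certificates, one against $\N$-rationality and one for it.

\begin{definition}
Let $f\colon\N^k\to\Z$ and $p\ge1$.
\begin{itemize}
\item A \emph{$p$-obstruction} is a pair $(\alpha,x)$ such that
$\Delta_p^\alpha f$ is a negative constant on the orthant
$x+p\N^{\supp\alpha}$.
\item A \emph{$p$-threshold} is a number $s\in\N$ such that
$\Delta_p^\alpha f(x)\ge0$ for every $s$-admissible pair $(\alpha,x)$.
\end{itemize}
\end{definition}

\begin{example}
An obstruction with $\alpha=0$ is a negative value of $f$. Lopez's
counterexample to Karhum\"aki's statement is $P=Z(X+Y)^2+2(X-Y)^2$. Since
$\Delta_1^{(1,1,0)}P=2Z-4$, it has a $1$-obstruction at the origin. On the other
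hand, $(X-3)^2$ has the $1$-threshold $3$, and its Newton expansion at that
point is $\binom{X-3}{1}+2\binom{X-3}{2}$.
\end{example}

\begin{theorem}\label{thm:core}
Let $f\colon\N^k\to\Z$ be $(t,p)$-polynomial of degree at most $d$. The
following are equivalent:
\begin{enumerate}
\item $f$ is $\N$-rational;
\item $f$ has no $p$-obstruction;
\item $f$ has a $p$-threshold $s\ge t$;
\item $f\in\NPoly_d$.
\end{enumerate}
If $p=1$, they are also equivalent to $f\in\NSF_d$. Given $t,p,d$ and an
algorithm evaluating $f$, one can decide these properties and compute the
corresponding presentations.
\end{theorem}

\subsection{From $\N$-rational series to thresholds}

A difference of step $mp$ is a sum of $m$ translated differences of step $p$.
Hence, if $(\alpha,x)$ is a $p$-obstruction with constant $c$, then
\begin{equation}\label{eq:scale}
 \Delta_{mp}^\alpha f=m^{|\alpha|}c<0
 \quad\text{on }x+p\N^{\supp\alpha},\text{ for every }m\ge1.
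\end{equation}

\begin{lemma}\label{lem:dickson}
A commutative $\N$-rational function has no $p$-obstruction.
\end{lemma}

\begin{proof}
Write $f(x)=\lambda A_1^{x_1}\cdots A_k^{x_k}\gamma$, where $A_i=A(a_i)$. Apply
Dickson's lemma to the sequence of tuples $(A_1^{np},\dots,A_k^{np})$. It gives
$n\ge0$ and $m\ge1$ such that $B_i:=A_i^{np}(A_i^{mp}-\mathrm{Id})\ge0$ for
every $i$. For all $\alpha$ and $x$ we then have
\[
 \Delta_{mp}^\alpha f(x+np\alpha)
 =\lambda\,A_1^{x_1}B_1^{\alpha_1}\cdots A_k^{x_k}B_k^{\alpha_k}\,\gamma\ \ge\ 0,
\]
which excludes \eqref{eq:scale}.
\end{proof}

The next lemma is the decision procedure.

\begin{lemma}\label{lem:dichotomy}
If $f$ is $(t,p)$-polynomial of degree at most $d$, one can compute either a
$p$-obstruction or a $p$-threshold $s\ge t$.
\end{lemma}

\begin{proof}
For $j=d+1,d,\dots,0$ in turn, we find either an obstruction or a number
$s\ge t$ such that
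\begin{equation*}
 \Delta_p^\alpha f(x)\ge0\quad\text{for all $s$-admissible $(\alpha,x)$ with $|\alpha|\ge j$.}
 \tag{$H_j$}
\end{equation*}
By \eqref{eq:vanish}, the number $t$ satisfies $(H_{d+1})$. A number satisfying
$(H_0)$ is a threshold.

Suppose that $s$ satisfies $(H_{j+1})$. Consider each of the finitely many
$s$-admissible pairs $(\alpha,r)$ where $|\alpha|=j$ and $r$ is the corner of an
$(s,p)$-cell $C=r+p\N^I$. Put $g=\Delta_p^\alpha f$. For $x\in C$ and $i\in I$,
the pair $(\alpha+e_i,x)$ is $s$-admissible, so $g(x+pe_i)\ge g(x)$. Thus
\emph{$g$ is non-decreasing on $C$}. In particular $h(n)=g(r+np\alpha)$, which
is a computable polynomial in $n$, is non-decreasing on $\N$.

If $h$ is a negative constant, then $(\alpha,r)$ is an obstruction, because
every point of $r+p\N^{\supp\alpha}$ lies between $r$ and some $r+np\alpha$. In
that case we stop. Otherwise $h$ is a non-negative constant or tends to
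$+\infty$, and we find a point $z_{\alpha,r}=r+np\alpha$ with
$g(z_{\alpha,r})\ge0$.

If no pair gave an obstruction, let $s'\ge s$ bound all coordinates of all the
points $z_{\alpha,r}$. We claim that $s'$ satisfies $(H_j)$. Only
$s'$-admissible pairs $(\alpha,x)$ with $|\alpha|=j$ need checking. Let $r$ be
the corner of the $(s,p)$-cell of $x$, so that $(\alpha,r)$ is $s$-admissible.
Then $x\ge z_{\alpha,r}$: on $\supp\alpha$ this holds by the choice of $s'$, and
elsewhere because $x\ge r$. By monotonicity,
$\Delta_p^\alpha f(x)\ge\Delta_p^\alpha f(z_{\alpha,r})\ge0$.
\end{proof}

\subsection{From thresholds to $\N$-polyregular functions}

The binomial coefficients in Newton's formula count sets of positions of the
input word, and a set of positions can be read as a factorization.

\begin{lemma}\label{lem:newton}
Let $f$ be $(s,p)$-polynomial of degree at most $d$. One can compute a
presentation of degree $d$ of $f$ in which every non-zero value of $\pi$ is
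$\Delta_p^\alpha f(r)$ for some $s$-admissible pair $(\alpha,r)$. Its monoid is
aperiodic if $p=1$.
\end{lemma}

\begin{proof}
Given a word $w$, write $\overline w=r+py$, where $r$ is the corner of the
$(s,p)$-cell of $\overline w$. Call an occurrence of $a_i$ in $w$ \emph{marked}
if the number of earlier occurrences of $a_i$ is $\equiv_{s,p}|w|_{a_i}$.
Exactly $y_i$ occurrences of $a_i$ are marked, and $y_i=0$ if $r_i<s$. For a set
$J$ of marked positions, let $\alpha(J)$ be the Parikh vector of its letters.
The pair $(\alpha(J),r)$ is $s$-admissible, so \eqref{eq:newton} and
\eqref{eq:vanish} give
\begin{equation}\label{eq:marked}
 f(w)=\sum_{J\text{ marked},\ |J|\le d}\Delta_p^{\alpha(J)}f(r).
\end{equation}

Encode a set $J$ of at most $d$ positions by the factorization
$w=u_0\cdots u_d$ in which $u_1,\dots,u_{|J|}$ begin at the positions of $J$ and
all later factors are empty. This is a bijection onto the factorizations in
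which no empty $u_j$ with $j\ge1$ is followed by a non-empty factor.

Let $\mu(u)$ record the first letter of $u$, if any, and the cell of
$\overline u$. This is a morphism onto a finite monoid, which is aperiodic if
$p=1$. The tuple $(\mu(u_0),\dots,\mu(u_d))$ determines the first letter of each
non-empty factor and the cell of each prefix $u_0\cdots u_j$. It therefore
determines $r$, whether the factorization encodes a set $J$ of marked positions,
and if so the vector $\alpha(J)$. Let $\pi$ be $\Delta_p^{\alpha(J)}f(r)$ in
that case, and $0$ otherwise. Then \eqref{eq:pres} is exactly
\eqref{eq:marked}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Lemmas~\ref{lem:dickson}, \ref{lem:dichotomy} and~\ref{lem:newton} give
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, with an aperiodic monoid when
$p=1$. The implication $(4)\Rightarrow(1)$ was noted in
Section~\ref{sec:prelim}. To decide the properties, run
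Lemma~\ref{lem:dichotomy}. If it returns a threshold, Lemma~\ref{lem:newton}
computes the presentation.
\end{proof}

\section{$\N$-rational Polynomials}\label{sec:poly}

We now translate Theorem~\ref{thm:core} into the vocabulary of \cite{Lop}. A
\emph{restriction} of a polynomial is obtained by substituting natural numbers
for some of its variables, possibly none or all. A monomial occurring in a
polynomial is \emph{maximal} if it divides no other monomial occurring in it. A
\emph{natural binomial polynomial} is an $\N$-linear combination of polynomials
$\prod_i\binom{X_i-\ell_i}{\beta_i}$ with $\ell_i,\beta_i\in\N$. A polynomial is
\emph{strongly natural} if all its restrictions are natural binomial
polynomials.

\begin{theorem}[{\cite[Theorems 19 and 36]{Lop}}]\label{thm:poly}
For $P\in\Q[X_1,\dots,X_k]$, the following are equivalent:
\begin{enumerate}
\item $P(\Z^k)\subseteq\Z$, and all maximal monomials of all restrictions of $P$
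have positive coefficients;
\item $P$ is $\N$-rational;
\item $P\in\NPoly$;
\item $P\in\NSF$;
\item $P$ is strongly natural.
\end{enumerate}
One can decide these properties and compute the corresponding presentations.
\end{theorem}

\begin{proof}
Each property implies $P(\N^k)\subseteq\Z$. By \eqref{eq:newton}, this inclusion
is equivalent to the integrality of the finitely many non-zero numbers
$\Delta_1^\alpha P(0)$, and hence to $P(\Z^k)\subseteq\Z$ (this is P\'olya's
argument \cite{Pol}). We can therefore test it, and assume it. Now $P$ is
$(0,1)$-polynomial. By Theorem~\ref{thm:core}, properties (2), (3) and (4) are
decidable and effectively equivalent. They hold exactly when $P$ has a
$1$-threshold, and exactly when $P$ has no $1$-obstruction. The latter means:
\begin{equation*}
 \text{no restriction $Q$ of $P$ has a difference $\Delta_1^\alpha Q$ that is a negative constant.}
 \tag{$*$}
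\end{equation*}

The polynomial $\Delta_1^\alpha X^\beta$ is zero unless $\beta\ge\alpha$, in
which case it is a positive multiple of $X^{\beta-\alpha}$ plus terms of lower
degree. Considering the multiples of $X^\alpha$ of highest degree in $Q$, we see
that $\Delta_1^\alpha Q$ is a negative constant exactly when $X^\alpha$ is a
maximal monomial of $Q$ with a negative coefficient. So (1) is equivalent to
$(*)$.

By Pascal's rule, the differences of a natural binomial polynomial are natural
binomial polynomials, and these are non-negative at large arguments. So (5)
implies $(*)$. Conversely, let $s$ be a $1$-threshold, and let $Q$ be a
restriction in the variables $(X_i)_{i\in I}$. Let $x$ have the substituted
values outside $I$ and the value $s$ on $I$. By \eqref{eq:newton},
\[
 Q=\sum_{\alpha\in\N^I}\Delta_1^\alpha P(x)\prod_{i\in I}\binom{X_i-s}{\alpha_i}.
\]
These pairs $(\alpha,x)$ are $s$-admissible, so the coefficients lie in $\N$.
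This proves (5).
\end{proof}

The counterpart over $\Z$ \cite[Theorem 33]{Lop} needs no further argument. If
$P(\N^k)\subseteq\Z$, then $P$ is a $\Z$-linear combination of products of
binomial coefficients by \eqref{eq:newton}, and $P\in\ZSF$ by
Lemma~\ref{lem:newton}.

\section{Beyond Polynomials}\label{sec:beyond}

Theorem~\ref{thm:core} applies to every commutative polyregular function.

\begin{lemma}\label{lem:cells}
From a presentation of degree $d$ of a commutative function $f$, one can compute
$t,p\ge1$ such that $f$ is $(t,p)$-polynomial of degree at most $d$. If the
monoid is aperiodic, one can take $p=1$.
\end{lemma}

\begin{proof}
Choose $n,p\ge1$ with $m^{n+p}=m^n$ for all $m\in M$, taking $p=1$ if $M$ is
aperiodic. Put $t=(d+1)n$. We check \eqref{eq:vanish} for a $t$-admissible pair
$(\alpha,x)$ with $|\alpha|=d+1$. Note that $x\ge n\alpha$. Choose letters
$b_0,\dots,b_d$ with $\overline{b_0\cdots b_d}=\alpha$, and a word $v$ with
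$\overline v=x-n\alpha$. By commutativity,
\[
 \Delta_p^\alpha f(x)=\sum_{\delta\in\{0,1\}^{d+1}}(-1)^{d+1-|\delta|}\,
 f\bigl(b_0^{\,n+p\delta_0}\cdots b_d^{\,n+p\delta_d}\,v\bigr).
\]
Expand each value of $f$ as a sum over factorizations, using \eqref{eq:pres}. A
factorization makes $d$ cuts, so one of the $d+1$ non-empty blocks
$b_j^{\,n+p\delta_j}$ lies inside a single factor. Take the first such block,
and replace $\delta_j$ by $1-\delta_j$ within that factor. This is an involution
on the terms of the expanded sum. It reverses the sign and preserves the image
under $\mu$ of every factor. Hence the sum is zero.
\end{proof}

This already solves Problem~\ref{pb:n} for commutative functions. The theorems
of \cite{Lop} also contain characterizations by \emph{pumping patterns}, which
are the maps $q\colon\N^m\to\Sigma^*$ of the form
\[
 q(X)=v_0u_1^{X_1}v_1\cdots u_m^{X_m}v_m,\qquad u_j,v_j\in\Sigma^*.
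\]
The map $X\mapsto\overline{q(X)}$ is affine with coefficients in $\N$. As
$\equiv_{t,p}$ is a congruence, this map sends each $(t,p)$-cell of $\N^m$ into
a single $(t,p)$-cell of $\N^k$. Consequently,
\begin{equation}\label{eq:pump}
 \text{if $f$ is $(t,p)$-polynomial, then so is $f\circ q$ for every pumping pattern $q$.}
\end{equation}

\begin{definition}\label{def:comb}
A function $f\in\ZPoly$ is \emph{$(k,\N)$-combinatorial} if some $\omega\ge1$
has the following property. For every pumping pattern $q\colon\N^k\to\Sigma^*$,
the map $X\mapsto f(q(\omega X))$ agrees on $(\N_{\ge1})^k$ with a polynomial
$P$ such that $P(X_1+1,\dots,X_k+1)$ is strongly natural.
\end{definition}

\begin{remark}\label{rem:shift}
As printed, \cite[Definition 37]{Lop} asks that $P$ itself be strongly natural.
This constrains $P$ at points with a zero coordinate, where it need not agree
with $f$, and the next theorem would then fail. Indeed, $f(a^n)=\max(n-1,0)$
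counts the factorizations into two non-empty words, so it belongs to $\NPoly_1$.
But the pattern $a^X$ forces $P=\omega X-1$, and $P(0)=-1$. Allowing $\omega=0$
does not help, as every non-negative function would qualify. The shift by $1$
repairs this. By Pascal's rule, the printed condition with $\omega\ge1$ implies
ours, so the implication that is true as printed is also covered below.
\end{remark}

\begin{theorem}[{\cite[Theorem 39]{Lop}}]\label{thm:n}
For a commutative $f\in\ZPoly_d$ over $k$ letters, the following are equivalent:
\begin{enumerate}
\item $f$ is $(k,\N)$-combinatorial;
\item $f\in\NPoly_d$;
\item $f$ is $\N$-rational.
\end{enumerate}
One can decide these properties. When they hold, one can compute a number
$\omega$ for (1) and a presentation for (2).
\end{theorem}

\begin{proof}
Compute $t,p$ by Lemma~\ref{lem:cells}. Theorem~\ref{thm:core} gives the
algorithm, and shows that (2) and (3) both hold exactly when $f$ has no
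$p$-obstruction.

Assume (3), put $\omega=tp$, and let $q$ be a pattern. The points $\omega X$
with $X\in(\N_{\ge1})^k$ lie in one $(t,p)$-cell. So by \eqref{eq:pump},
$f(q(\omega X))$ is a polynomial $P(X)$ for these $X$. By commutativity,
$P(X_1+1,\dots,X_k+1)$ is computed by the automaton for $f$ with $\lambda$
replaced by $\lambda A(q(\omega,\dots,\omega))$ and each $A(a_j)$ replaced by
$A(u_j^\omega)$. It is therefore strongly natural by Theorem~\ref{thm:poly},
which proves (1).

Conversely, assume (1), and suppose that $(\alpha,x)$ is a $p$-obstruction.
Consider the pattern
\[
 q(X)=a_1^{x_1}\cdots a_k^{x_k}\prod_{i\in\supp\alpha}(a_i^{\,p})^{X_i},
\]
in which the other variables pump the empty word. Let $P$ be the polynomial of
Definition~\ref{def:comb}. By \eqref{eq:scale} with $m=\omega$, the difference
$\Delta_1^\alpha P$ is a negative constant. Hence the strongly natural
polynomial $P(X_1+1,\dots,X_k+1)$ violates $(*)$, a contradiction.
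\end{proof}

For star-freeness, it remains to recognize when the step $p$ can be taken to be
$1$.

\begin{definition}[\cite{CDTL,Lop}]
A function $f\colon\Sigma^*\to\Z$ is \emph{ultimately polynomial} if there is
$N\in\N$ such that, for every $m$ and every pumping pattern
$q\colon\N^m\to\Sigma^*$, the map $f\circ q$ agrees with a polynomial on
$(\N_{\ge N})^m$.
\end{definition}

\begin{theorem}[{\cite[Theorem 42]{Lop}}]\label{thm:sf}
For a commutative $f\in\NPoly_d$, the following are equivalent:
\begin{enumerate}
\item $f$ is ultimately polynomial;
\item $f\in\ZSF$;
\item $f\in\NSF$.
\end{enumerate}
One can decide these properties. When they hold, one can compute a presentation
showing that $f\in\NSF_d$.
\end{theorem}

\begin{proof}
Compute $t,p$ by Lemma~\ref{lem:cells}, and consider a fourth property:
\begin{enumerate}
\item[4.] $f$ is $(t,1)$-polynomial of degree at most $d$.
\end{enumerate}
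Since $f$ is $\N$-rational, Theorem~\ref{thm:core} gives $(4)\Rightarrow(3)$,
with a computable presentation of degree $d$. The implication
$(3)\Rightarrow(2)$ is trivial. Under (2), Lemma~\ref{lem:cells} shows that $f$
is $(N,1)$-polynomial for some $N$. Then (1) follows from \eqref{eq:pump},
because $(\N_{\ge N})^m$ is an $(N,1)$-cell.

It remains to decide (4) and to derive it from (1). A $(t,1)$-cell $C=r+\N^I$ is
the union of the $(t,p)$-cells $r+z+p\N^I$, where $z\in\N^I$ has entries less
than $p$. For $y\in z+p\N^I$, the value $f(r+y)$ is given by a computable
polynomial $P_z$ of degree at most $d$ in $(y_i)_{i\in I}$. Polynomials that
agree on a product of infinite sets are equal. Hence (4) holds if and only if,
for each $C$, the polynomials $P_z$ coincide, and this is decidable. Under (1),
the pattern $a_1^{r_1}\cdots a_k^{r_k}\prod_{i\in I}a_i^{y_i}$ gives a single
polynomial equal to $f(r+y)$ whenever all $y_i$ with $i\in I$ are large. Every
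$P_z$ equals this polynomial, so (4) holds.
\end{proof}

\section{Outlook}

The proof of Lemma~\ref{lem:dickson} makes no use of polynomial growth, and it
is unaffected by inserting fixed non-negative matrices between the powers. For
any series $f$, commutative or not, an obstruction for some $f\circ q$ therefore
certifies that $f$ is not $\N$-rational. Our proof of the converse does need
commutativity, since it rebuilds $f$ from its values on $a_1^*\cdots a_k^*$. We
do not know whether every function of $\ZPoly\setminus\NPoly$ has an obstruction
along some pumping pattern. This is a variant of the conjecture that concludes
\cite{Lop}.

\end{document}
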